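\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hso}{H^*_{S^1}}

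\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Hyperpolygon spaces of any rank and their walls}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Harada and Proudfoot presented the rational $S^1$-equivariant cohomology
ring of a smooth hyperpolygon space of rank two. We give an explicit
presentation in every rank, with integer coefficients, and prove that it
has the least possible number of relations in each degree. The relations
are attached to the walls of a torus action on a Grassmannian. More
generally, for the reduction of any conical symplectic resolution by a
torus, at a regular or singular level, we show that the kernel of the
equivariant Kirwan map is spanned by the stable envelopes of the walls.
At a regular level we extend these relations to an explicit free
resolution of the cohomology ring.
\end{quote}}
\bigskip

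Let $2\le r\le n-2$, and consider the quiver in which a central vertex of
dimension $r$ is joined to $n$ vertices of dimension one. Its K\"ahler
quiver variety parametrizes $n$ points of $\C P^{r-1}$ with weights
$\alpha=(\alpha_1,\ldots,\alpha_n)$. Its hyperk\"ahler quiver variety
$X=X(\alpha)$ is the {\em hyperpolygon space of rank $r$}. This is a
hyperk\"ahler quotient of $T^*\C^{rn}$ by a compact group $K$, and it
inherits the circle action that rotates the cotangent fibers. Restriction
to the level set of the moment map defines the equivariant Kirwan map
$$H^*_{K\times S^1}(T^*\C^{rn})\longrightarrow\hso(X).$$

For $r=2$ and generic $\alpha$, Konno \cite{Ko} computed the rational
cohomology ring of $X$. Harada and Proudfoot \cite[3.2]{HP2} then showed
that the equivariant Kirwan map is surjective over $\Q$, and listed
generators for its kernel. Fisher and Rayan \cite{FR} proved surjectivity
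in every rank and found a recursion for the Betti numbers. They left the
ring for future work, noting that the kernel is much more complicated
once $r\ge3$.

Several general results now apply to these spaces. McGerty and Nevins
\cite{MN} proved Kirwan surjectivity for smooth quiver varieties.
Together with the abelianization theorem of Hausel and Proudfoot
\cite{HaP}, this describes the rational equivariant kernel through an
annihilator in the cohomology of a hypertoric variety. The recent proof
of the Hikita conjecture in \cite{OA} identifies the complex cohomology of
a smooth quiver variety with the functions on a fixed subscheme of a
Coulomb branch. That theorem is equivariant for flavor tori, but not for
our circle. None of these results says which relations are needed, so the
following question remains.

\begin{problem}
Find a minimal set of relations for the equivariant cohomology ring of a
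hyperk\"ahler quotient, and find the syzygies among the relations.
\end{problem}

Our main result, Theorem \ref{main}, gives a minimal set of relations for
hyperpolygon spaces of every rank, over $\Z$. Each relation is an explicit
polynomial. Most are indexed by a subset $S\subseteq\{1,\ldots,n\}$, an
integer $k<\sum_{i\in S}\alpha_i$, and a partition that fits in a
rectangle determined by $|S|$ and $k$. In rank two the partition is empty,
and we recover the indexing of \cite{HP2}. Nonempty partitions first
appear in rank four.

Our other results are not confined to quiver varieties. As in \cite{FR},
we regard $X$ as a reduction of the cotangent bundle of a Grassmannian by
a torus. Let a torus $A$ act on an arbitrary conical symplectic
resolution $Y$. A {\em flat} of $Y$ is a connected component $Z$ of the
fixed set of a subtorus. We write $A_Z$ for the largest subtorus that
fixes $Z$ pointwise, put $\rk Z=\dim A_Z$, and call a flat of rank one a
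{\em wall}. Theorem \ref{walls} says that all relations in the equivariant
cohomology of the reduction come from walls, and it does not require the
level to be regular. Theorem \ref{resolution} says that, at a regular
level, the flats of higher rank give all of the higher syzygies. We do not
treat nonabelian reductions, so the problem for general star-shaped
quivers is not solved here.

The model for Theorem \ref{walls} is the description of the Kirwan kernel
for compact manifolds by Tolman and Weitsman \cite{TW}, and its use for
weight varieties by Goldin and Mare \cite{Go,GM}, who also cut down to
the directions determined by walls. The role of their Schubert classes is
played here by the stable envelopes of Maulik and Okounkov \cite{MO}. From
\cite{HP2} we take the plan of writing relations as Euler classes and
testing completeness after forgetting the circle action.

\section{Hyperpolygon spaces}\label{hp}

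Write $[n]=\{1,\ldots,n\}$ and $\alpha(S)=\sum_{i\in S}\alpha_i$. We
assume that all $\alpha_i$ are positive, and rescale so that
$\alpha([n])=r$. A point of $T^*\C^{rn}$ is a pair $(p,q)$, where
$q:\C^n\to\C^r$ has columns $q_i$ and $p:\C^r\to\C^n$ has rows $p_i$.
Let $A=(\C^*)^n/\C^*$, which we identify with the subgroup of $(\C^*)^n$
whose last coordinate is $1$. The group $GL(r)\times A$ acts by
$(g,e)\cdot(p,q)=(epg^{-1},gqe^{-1})$, and $K$ is its maximal compact
subgroup. The space $X$ is the quotient by $K$ of the level set
$$qq^*-p^*p=1,\qquad |q_i|^2-|p_i|^2=\alpha_i,\qquad qp=0,\qquad p_iq_i=0.$$
The circle acts by scaling $p$. We define $\hso(X)$ and $H^*(X)$ to be the
$K\times S^1$-equivariant and $K$-equivariant cohomology of the level
set. This is the usual meaning when $K$ acts freely. In general it is the
cohomology of the quotient stack.

\begin{theorem}[\cite{Kg,HW}]\label{stability}
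The level set is a deformation retract of the set of $\alpha$-semistable
solutions of the equations $qp=0$ and $p_iq_i=0$. A point $(p,q)$ is
$\alpha$-semistable if and only if $\alpha(S)\le\dim V'$ for every subset
$S\subseteq[n]$ and subspace $V'\subseteq\C^r$ such that
$$q_i\in V'\ \text{ for all }i\in S\qquad\text{and}\qquad
p_j(V')=0\ \text{ for all }j\in S^c.$$
\end{theorem}

This condition depends only on the signs of the numbers $\alpha(S)-k$ for
$k\in\Z$, so we may assume that $\alpha$ is rational. It also forces $q$
to be surjective. Let $\Gr(k,S)$ be the Grassmannian of $k$-dimensional
quotients of $\C^S$. On $\Gr=\Gr(r,[n])$ we have the tautological
sequence
$$0\to E\to L_1\oplus\cdots\oplus L_n\to V\to0,$$
where $L_i$ is the $i^{\rm th}$ coordinate line. Since $qp=0$, the map $p$
lies in $\Hom(V,E)$. Thus $X$ is the reduction of $T^*\Gr$ by $A$ with
respect to the ample line bundle
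$$\cL=(\det V)^{N}\otimes\bigotimes_iL_i^{-N\alpha_i},$$
where $N$ clears denominators.

For $\emptyset\ne S\subsetneq[n]$, $0\le k\le|S|$ and
$0\le r-k\le|S^c|$, let
$$\Gr_{S,k}=\Gr(k,S)\times\Gr(r-k,S^c)\subseteq\Gr.$$
Over this subvariety we have $V=V'\oplus V''$ and $E=E'\oplus E''$. We
call the pair $(S,k)$ {\em interior} if $0<k<|S|$ and $0<r-k<|S^c|$, and
{\em long} if $\alpha(S)>k$. The pairs $(S,k)$ and $(S^c,r-k)$ define the
same subvariety, and exactly one of them is long unless $\alpha(S)=k$.

\begin{proposition}\label{list}
Every stabilizer of the action of $A$ on $T^*\Gr$ is connected, and every
flat is the cotangent bundle of a product of Grassmannians. The walls are
the varieties $T^*\Gr_{S,k}$ with $(S,k)$ interior, together with the $2n$
{\em boundary walls} $T^*\Gr_{\{i\},0}$ and $T^*\Gr_{\{i\},1}$. The
cocharacter that scales $\C^S$ acts on $\cL$ over $\Gr_{S,k}$ with weight
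$N(k-\alpha(S))$.
\end{proposition}

\begin{proof}
The diagonal matrices that preserve $E$ and commute with $pq$ form a
unital subalgebra of $\C^n$, and its group of units is connected. A
subtorus splits $[n]$ into blocks according to its weights, and its fixed
components are cotangent bundles of products of Grassmannians, one for
each block $S$. The subgroup of $(\C^*)^S$ that acts trivially on
$\Gr(k,S)$ consists of the scalars if $0<k<|S|$, and is the whole group
otherwise. This gives the list of walls. The weight is read off from the
definition of $\cL$.
\end{proof}

We call $\alpha$ {\em generic} if $\alpha(S)\ne k$ on every wall. In that
case $K$ acts freely on the level set, and $X$ is a manifold. The
following subvarieties will be used to separate the walls from one
another.

\begin{lemma}\label{gamma}
If $0<k<|S|$, there is a subvariety $\Gamma(k,S)\subseteq\Gr(k,S)$ with
the following properties.
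\begin{enumerate}
\item At no point of $\Gamma(k,S)$ is the kernel $E$ preserved by the
projection onto $\C^{S'}$, for any $\emptyset\ne S'\subsetneq S$.
\item Restriction identifies $H^*(\Gamma(k,S);\Z)$ with the quotient of
$H^*(\Gr(k,S);\Z)$ by the top Chern classes of $E$ and $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose numbers $(\zeta_i)_{i\in S}$ with sum zero, and with no other
nonempty subsum equal to zero. Let $\ell$ be the line through
$(1,\ldots,1)$, let $H$ be the hyperplane $\sum\zeta_iz_i=0$, and put
$\Gamma(k,S)=\{E\mid\ell\subseteq E\subseteq H\}$. The projection of
$\ell$ to $\C^{S'}$ is not contained in $H$, which proves (1). The
cohomology ring of a Grassmannian is generated by the Chern classes of
its two tautological bundles, subject to $c(E)c(V)=1$. The variety
$\Gamma(k,S)$ is a Grassmannian for $H/\ell$, and its tautological bundles
are obtained from $E$ and $V$ by removing a trivial line from each. This
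proves (2).
\end{proof}

When $|S|=1$, we let $\Gamma(k,S)$ be the point $\Gr(k,S)$.

\section{The walls}\label{general}

In this section $Y$ is any conical symplectic resolution. Thus $Y$ is a
smooth connected symplectic variety, projective and birational over
$Y_0=\operatorname{Spec}\C[Y]$, with an action of $\C^*$ that contracts
$Y_0$ to a point and scales the symplectic form with positive weight. Let
a torus $A$ act with finite kernel, commuting with $\C^*$, and with a
moment map $\mu:Y\to\mathfrak a^*$ of the same weight as the symplectic
form. Put $\T=A\times\C^*$, and let $x$ be the equivariant parameter of
$\C^*$. Fix an ample $\T$-equivariant line bundle $\cL$, and let $Y^{ss}$
be its semistable locus for $A$. The reduction is the stack
$X=[\mu^{-1}(0)^{ss}/A]$, and we have Kirwan maps
$$\kappa:H^*_\T(Y)\to\hso(X)\qquad\text{and}\qquad
\kappa_0:H^*_A(Y)\to H^*(X).$$

We say that we are in the {\em integral case} if all stabilizers in $A$
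are connected and all flats, including $Y$, have torsion-free integral
cohomology. Coefficients are taken in $\Bbbk=\Z$ in the integral case,
and in $\Bbbk=\Q$ otherwise. By Proposition \ref{list}, hyperpolygon
spaces belong to the integral case.

Each flat $Z$ is again a conical symplectic resolution. Indeed,
$Y\times_{Y_0}Y$ is isotropic for the difference of the two symplectic
forms \cite[\S2]{Ka}. Hence so is $Z\times_{Y_0}Z$, which makes
$Z\to Y_0$ generically finite onto its image. In particular $Z$ has no
odd cohomology \cite[\S2]{BPW}. It follows that $H^*_\T(Z)$ is free over
$H^*_\T(pt)$, that $H^*_A(Z)=H^*_\T(Z)/(x)$, and that $H^*_A(Z)$ injects
into $H^*_A(Z^A)$.

The weights of $A_Z$ on the normal bundle $N_Z$ span $\mathfrak a_Z^*$,
since $A$ acts with finite kernel. Their kernels form a hyperplane
arrangement in $\mathfrak a_Z$. Linearizing the action at a point of $Z$
shows that
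\begin{equation}\label{lattice}
W\mapsto\mathfrak a_W\ \text{ identifies the flats $W\supseteq Z$ with
the intersections of these hyperplanes.}
\end{equation}

Let $\lambda$ be a cocharacter of $A$ and $Z$ a component of $Y^\lambda$.
Write $w(\lambda,Z)$ for the weight of $\lambda$ on $\cL|_Z$, and
$$Z^+=\big\{y\ \big|\ \lim_{z\to0}\lambda(z)y\in Z\big\}.$$
The unstable locus is the union of the sets $Z^+$ with $w(\lambda,Z)<0$.
Maulik and Okounkov \cite[\S\S3.3--3.7]{MO} construct an
$H^*_\T(pt)$-linear map
$$\Stab_{\lambda,Z}:H^*_\T(Z)\to H_\T^{*+\codim_\C Z}(Y),$$
induced by a Lagrangian cycle with integer coefficients. With a suitable
choice of sign, it has the following two properties.
\begin{itemize}
\item[(S1)] Remove from $Y$ the closed union of the sets $Z'^+$, where
$Z'$ runs over the components of $Y^\lambda$ with
$w(\lambda,Z')<w(\lambda,Z)$. On what remains, $\Stab_{\lambda,Z}$ is
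pullback to $Z^+$ followed by the Gysin map.
\item[(S2)] When $x=0$, the image of $\Stab_{\lambda,Z}$ restricts to zero
on every other component of $Y^\lambda$.
\end{itemize}

Call a wall $W$ {\em active} if $A_W$ acts nontrivially on $\cL|_W$. In
that case let $\lambda$ be the primitive cocharacter of $A_W$ with
$w(\lambda,W)<0$, and put $\Stab_W=\Stab_{\lambda,W}$.

\begin{theorem}\label{walls}
The equivariant Kirwan map $\kappa$ is surjective, and
$$\ker\kappa=\sum_{W\ \mathrm{active}}\Stab_W\big(H^*_\T(W)\big).$$
Moreover $x$ is not a zero-divisor in $\hso(X)$, and
$\hso(X)/(x)=H^*(X)$ is a free $\Bbbk$-module.
\end{theorem}

\begin{remark}
Morse theory produces relations from flats of every rank. The walls
suffice because the weights of a symplectic normal bundle come in opposite
pairs. Once $x=0$, the Euler class of the repelling half of $N_Z$ is
independent of $\lambda$ up to sign, and so a relation that comes from $Z$
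also comes from any wall through $Z$.
\end{remark}

We first make this remark precise. Let $s_Z:H^*_A(Z)\to H^*_A(Y)$ be the
specialization of $\Stab_{\lambda,Z}$ at $x=0$, and let $I_Z$ be its
image. Let $\epsilon_Z\in H^*_A(Z)$ be the Euler class of the part of
$N_Z$ on which $\lambda$ has negative weights. By (S1) and (S2),
\begin{equation}\label{restrict}
s_Z(\gamma)|_Z=\epsilon_Z\gamma\qquad\text{and}\qquad
s_Z(\gamma)|_{Y^A\smallsetminus Z}=0.
\end{equation}
These equations determine $s_Z(\gamma)$. The subbundles of $N_Z$ with
opposite $A_Z$-weights are dual as $A$-equivariant bundles, so
$\epsilon_Z$ and $s_Z$ are independent of $\lambda$ up to sign. Comparing
restrictions to $Y^A$, we also see that $s_Z$ is $H^*_A(Y)$-linear, and
that for flats $Z\subseteq W$ we have
\begin{equation}\label{trans}
s_Z=\pm\,s_W\circ s_Z^W,\qquad\text{hence}\qquad I_Z\subseteq I_W.
\end{equation}
Here $s^W_Z$ is the analogue of $s_Z$ with $W$ in place of $Y$.

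\begin{lemma}\label{euler}
Let $U$ be an invariant open subset of a flat $Z$, and let $N'$ be a sum
of $A_Z$-weight subbundles of $N_Z$. Then $e(N')$ is not a zero-divisor
in $H^*_A(U)$. In the integral case this also holds with coefficients in
any finite prime field.
\end{lemma}

\begin{proof}
This is the argument of \cite[13.4]{AB}. We have
$H^*_A(U)=H^*_{A/A_Z}(U)\otimes H^*_{A_Z}(pt)$. If we filter by the degree
in the first factor, then $e(N')$ acts on the associated graded as the
product of the weights of $N'$, which are nonzero. In the integral case
each weight is primitive. Indeed, by linearization its kernel is the
stabilizer in $A_Z$ of a point $y$ near a general point $z\in Z$, chosen
in a slice so that the stabilizer of $y$ in $A$ lies in that of $z$. The
latter is $A_Z$, so the kernel is the full stabilizer of $y$ and is
connected. Multiplication by a primitive linear form is injective on
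$B\otimes H^*_{A_Z}(pt;\Z)$ for every abelian group $B$.
\end{proof}

The next lemma is where we use that the group is abelian. At regular
levels it appears in \cite{HS} for hypertoric varieties and in \cite{FR}
for hyperpolygon spaces.

\begin{lemma}\label{contract}
Let $D$ be a closed $\T$-invariant subvariety of $Y$ containing
$\mu^{-1}(0)$. Then the inclusion $D\cap Y^{ss}\subseteq Y^{ss}$ induces
isomorphisms on $H^*_A$ and on $H^*_\T$.
\end{lemma}

\begin{proof}
Choose homogeneous generators $f_i$ of $\C[Y]^A$, of degrees $d_i>0$. Let
$d$ be a common multiple of the $d_i$, and put $h=\sum|f_i|^{2d/d_i}$. The
components of $\mu$ are invariant functions of positive degree, so
$h^{-1}(0)\subseteq D$. It is enough to show that the inclusion of
$h^{-1}(0)\cap Y^{ss}$ into $D\cap Y^{ss}$ is a homotopy equivalence,
since this also applies to $D=Y$.

Using a power of $\cL$, embed $Y$ equivariantly in the product of a
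projective space and a vector space, and let $\mathcal M\subseteq Y$ be
the zero set of the real moment map. By Kempf--Ness theory \cite{Sj,Ho},
$Y^{ss}$ deformation retracts onto $\mathcal M$ along the closures of
$A$-orbits, and the quotient of $\mathcal M$ by the compact torus is the
GIT quotient. The latter is projective over
$\operatorname{Spec}\C[Y]^A$, so $h$ is proper on $\mathcal M$.

The action of $\R_{>0}\subset\C^*$ retracts $D\cap Y^{ss}$ onto its subset
$\{h\le\varepsilon\}$. The Kempf--Ness retraction preserves $D$ and $h$,
so it remains to compare $\mathcal M\cap D\cap\{h\le\varepsilon\}$ with
$\mathcal M\cap h^{-1}(0)$. Since $h$ is proper and semialgebraic on
$\mathcal M\cap D$, the first set deformation retracts onto the second for
small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of \ref{walls}]
By Lemma \ref{contract} we may replace $\mu^{-1}(0)^{ss}$ by $Y^{ss}$. We
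use the Kirwan--Ness stratification \cite[\S\S12--13]{Ki}; see
\cite[\S2.1]{HL} for varieties that are projective over an affine
variety. It gives invariant open sets
$$Y^{ss}=U_0\subset U_1\subset\cdots\subset U_m=Y$$
and pairs $(\lambda_j,Z_j)$ of negative weight, such that
$U_j\smallsetminus U_{j-1}=U_j\cap Z_j^+$. This stratum is the preimage in
$Z_j^+$ of the semistable locus $Z_j^\circ\subseteq Z_j$ for a shifted
linearization. The strata are ordered by increasing instability, so $U_j$
misses the closed set that is removed in (S1) for $(\lambda_j,Z_j)$.

By Lemma \ref{euler}, the Thom--Gysin sequences break into short exact
sequences
$$0\to H^*_A(Z_j^\circ)\to H^*_A(U_j)\to H^*_A(U_{j-1})\to0.$$
Thus $\kappa_0$ is surjective. The same argument shows that
$H^*_A(Z_j)\to H^*_A(Z_j^\circ)$ is surjective. In the integral case it
also shows that $X$ has no odd cohomology modulo any prime, so $H^*(X;\Z)$
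is torsion-free.

Suppose that $\gamma\in H^*_A(Y)$ vanishes on $U_{j-1}$. On $U_j$ it is
the Gysin image of a class on $Z_j^\circ$, which we lift to
$\delta\in H^*_A(Z_j)$. By (S1), $\gamma-s_{Z_j}(\delta)$ vanishes on
$U_j$. By induction, $\ker\kappa_0\subseteq\sum_jI_{Z_j}$.

By \eqref{lattice}, the lines $\mathfrak a_W$ for the walls
$W\supseteq Z_j$ span $\mathfrak a_{Z_j}$. The weight of $\cL$ on
$\mathfrak a_{Z_j}$ is nonzero, so one of these walls is active, and
$I_{Z_j}\subseteq I_W$ by \eqref{trans}. On the other hand, (S1) shows
that the image of $\Stab_W$ vanishes on $Y^{ss}$ for every active $W$.
Therefore
\begin{equation}\label{k0}
\ker\kappa_0=\sum_{W\ \mathrm{active}}I_W.
\end{equation}

Finally, the composition $H^*_\T(Y)\to H^*_A(Y)\to H^*(X)$ is surjective
and factors through $\hso(X)$. The Gysin sequence for the circle thus
becomes
$$0\to\hso(X)\xrightarrow{\ x\ }\hso(X)\to H^*(X)\to0.$$
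Induction on degree shows that $\kappa$ is surjective, and the snake lemma
gives $\ker\kappa/x\ker\kappa=\ker\kappa_0$. The sum in the theorem is a
graded $\Bbbk[x]$-submodule of $\ker\kappa$ that maps onto
$\ker\kappa_0$, by \eqref{k0}. It is therefore all of $\ker\kappa$.
\end{proof}

\section{Equivariant cohomology of $\mathbf X$}\label{s1}

We return to hyperpolygon spaces, with integer coefficients. Let
$t_i=c_1(L_i)$, so that $t_n=0$. Let $c_1,\ldots,c_r$ be the Chern classes
of $V$, and let $y_1,\ldots,y_r$ be its Chern roots. The source of the
Kirwan map is
$$\cP=\Z[t_1,\ldots,t_{n-1},c_1,\ldots,c_r,x].$$
We give $t_i$, $y_j$ and $x$ degree one, and write $\m$ for the ideal of
elements of positive degree. Put
$$P_S(u)=\prod_{i\in S}(u-t_i)\qquad\text{and}\qquad
\chi(u)=\prod_{j=1}^r(u-y_j).$$
Division with remainder defines $\psi\in\cP[u]$ and $g_j\in\cP$ by
$$P_{[n]}(u)=\chi(u)\psi(u)+g(u),\qquad
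g(u)=\sum_{j=n-r+1}^ng_ju^{n-j}.$$
The standard presentation of $H^*_\T(T^*\Gr)$ is
$\cP/(g_{n-r+1},\ldots,g_n)$. In this ring the roots of $\psi$ are the
Chern roots of $E$.

Fix a pair $(S,k)$. For a subset $I\subseteq[r]$ of size $k$, let
$\psi_{S,I}(u)$ be the quotient in the division of $P_{S^c}(u)$ by
$\prod_{l\notin I}(u-y_l)$. For a partition $\nu$ with Schur polynomial
$s_\nu$, define
$$\rho_{S,k,\nu}=\sum_{\substack{I\subseteq[r]\\|I|=k}}
\frac{s_\nu(y_I)\,\prod_{l\notin I}P_S(y_l)\,
\prod_{j\in I}\psi_{S,I}(y_j-x)}
{\prod_{j\in I,\ l\notin I}(y_l-y_j)}.$$
The sum is the Gysin map of a Grassmann bundle applied to its numerator,
so it lies in $\cP$. Its degree is $|\nu|+(r-k)(|S|-k)+k(|S^c|-r+k)$. For
an interior pair, let
$$a=\min(k,\ |S^c|-r+k)\qquad\text{and}\qquad b=\min(r-k,\ |S|-k),$$
and let $\Pi(S,k)$ be the set of partitions with fewer than $a$ parts,
each smaller than $b$. It has $\binom{a+b-2}{a-1}$ elements.

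\begin{theorem}\label{main}
Suppose that $\alpha$ is generic, or more generally that no $\alpha_i$
equals $1$ and that $\alpha\ne(\frac12,\ldots,\frac12)$. Then
$\hso(X;\Z)\cong\cP/\cJ$, where $\cJ$ is generated by four families:
\begin{align*}
1)&\quad\chi(t_i)&&\text{for }i\in[n];\\
2)&\quad\psi(t_i)\text{ if }\alpha_i<1,\quad
\psi(t_i-x)\text{ if }\alpha_i>1&&\text{for }i\in[n];\\
3)&\quad g_j&&\text{for }n-r<j\le n-2;\\
4)&\quad\rho_{S,k,\nu}&&\text{for $(S,k)$ long and interior, }
\nu\in\Pi(S,k).
\end{align*}
These elements form a $\Z$-basis of $\cJ/\m\cJ$. In particular, no
homogeneous generating set of $\cJ$, or of $\cJ\otimes\Q$, has fewer
elements in any degree.
\end{theorem}

Setting $x=0$ gives a minimal set of relations for $H^*(X;\Z)$. The
excluded values of $\alpha$ are covered by Remark \ref{all} below.

\begin{remark}
The two products in the numerator of $\rho_{S,k,\nu}$ impose the two
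conditions of Theorem \ref{stability} on a $k$-plane $V'\subseteq V$. Once
the first condition holds, the equation $qp=0$ makes part of the second
automatic, and this accounts for the division in the definition of
$\psi_{S,I}$. The first two families come from the boundary walls. The
set $\Pi(S,k)$ measures the cohomology of an interior wall that neither
comes from $\Gr$ nor is supported on a boundary wall. To prove minimality
we restrict to the subvarieties of Lemma \ref{gamma}, each of which meets
only one wall.
\end{remark}

\begin{proof}[Proof of \ref{main}]
By Theorem \ref{walls}, the map $\cP\to\hso(X)$ is surjective. Let $\cJ$
denote its kernel.

\begin{claim}\label{hold}
The first three families lie in $\cJ$, and so does $\rho_{S,k,\nu}$ for
every long pair $(S,k)$ and every $\nu$.
\end{claim}

\begin{proof}
We work over the semistable locus of $T^*\Gr$, and use Theorem
\ref{stability} throughout. The map $p$ is an equivariant section of
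$\Hom(V,E\otimes\C_x)$, where $\C_x$ is the weight one representation of
the circle.

The section $q_i$ of $\Hom(L_i,V)$ vanishes nowhere, and the Euler class
of this bundle is $\pm\chi(t_i)$. If the coordinate map $E\to L_i$
vanishes at a point, then $p_i=0$ and the vectors $q_j$ with $j\ne i$ span
a hyperplane. This is impossible when $\alpha_i<1$, which gives the
relation $\psi(t_i)$. If $\alpha_i>1$, then the section $pq_i$ of
$\Hom(L_i,E\otimes\C_x)$ vanishes nowhere, as we see by taking $S=\{i\}$
and $V'=\C q_i$. This gives $\psi(t_i-x)$. The classes $g_j$ already
vanish on $T^*\Gr$.

Now let $(S,k)$ be long. Let $F$ be the bundle of $k$-planes
$V'\subseteq V$, with Chern roots $y_I$, and put $V''=V/V'$. Let
$F_1\subseteq F$ be the zero set of the map
$\bigoplus_{i\in S}L_i\to V''$. It is the preimage of $\Gr(r-k,S^c)$ under
the smooth map $F\to\Gr(r-k,[n])$. Hence it is cut out transversely, and
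its class is $\prod_{l\notin I}P_S(y_l)$.

On $F_1$ the map $\bigoplus_{i\in S^c}L_i\to V''$ is surjective, and the
Chern roots of its kernel $E''$ are the roots of $\psi_{S,I}$. Since
$qp=0$, the rows $(p_i)_{i\in S^c}$ define a section of
$\Hom(V',E''\otimes\C_x)$. This section vanishes nowhere, because
$\alpha(S)>k$. So the Euler class $\pm\prod_{j\in I}\psi_{S,I}(y_j-x)$ is
zero on $F_1$. Multiplying by $s_\nu(V')$, and pushing forward first to
$F$ and then to the base, we obtain $\rho_{S,k,\nu}=0$.
\end{proof}

For the rest of the proof we set $x=0$. Let $\cP_0=\cP/(x)$, and let
$\cJ_0$ be the kernel of $\cP_0\to H^*(X)$. Since $x$ is not a
zero-divisor in $\cP/\cJ$, we have $\cJ/x\cJ=\cJ_0$, and therefore
$\cJ/\m\cJ=\cJ_0/\m\cJ_0$. By the graded Nakayama lemma, it is enough to
show that the four families form a basis of this group.

Let $\iota$ denote the inclusion of $\Gr_{S,k}$ into $\Gr$, and $N_{S,k}$
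its normal bundle. The normal bundle of the flat $Z=T^*\Gr_{S,k}$
restricts to $N_{S,k}\oplus N_{S,k}^*$, so \eqref{restrict} shows that
$s_Z=\pm\iota_*$. By \eqref{k0}, $\cJ_0$ is the preimage in $\cP_0$ of
\begin{equation}\label{sum}
\ker\kappa_0=\sum\iota_*H^*_A(\Gr_{S,k})\subseteq H^*_A(\Gr),
\end{equation}
where the sum runs over the walls with $\alpha(S)\ne k$. By our
hypothesis it includes all of the boundary walls.

\begin{claim}\label{push}
In $H^*_A(\Gr)$ we have $\rho_{S,k,\nu}=\iota_*s_\nu(V')$. The classes of
$\Gr_{\{i\},0}$ and $\Gr_{\{i\},1}$ are $\pm\chi(t_i)$ and $\psi(t_i)$,
and
$$[\Gr_{\{i,j\},1}]=(-1)^{r-1}\,
\frac{\chi(t_i)-\chi(t_j)}{t_i-t_j}\cdot
\frac{\psi(t_i)-\psi(t_j)}{t_i-t_j}.$$
\end{claim}

\begin{proof}
We compare restrictions to the fixed points. These are indexed by the
subsets $J\subseteq[n]$ of size $r$, and at $J$ we have $\chi=P_J$ and
$\psi=P_{J^c}$. The point $J$ lies in $\Gr_{S,k}$ exactly when
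$|J\cap S|=k$. Since $N_{S,k}=\Hom(E',V'')\oplus\Hom(E'',V')$, its Euler
class at such a point is
\begin{equation}\label{normal}
\prod_{l\in J\smallsetminus S}P_{S\smallsetminus J}(t_l)
\prod_{j\in J\cap S}P_{S^c\smallsetminus J}(t_j).
\end{equation}
The three formulas for fundamental classes follow by substitution.

The terms of $\rho_{S,k,\nu}|_J$ are indexed by subsets $I\subseteq J$ of
size $k$. The first product vanishes unless
$J\smallsetminus I\subseteq S^c$. In that case
$\psi_{S,I}=P_{S^c\smallsetminus(J\smallsetminus I)}$, so the second
product vanishes unless $I\subseteq S$. Only $I=J\cap S$ can contribute,
and its contribution is $s_\nu(t_{J\cap S})$ times \eqref{normal}.
\end{proof}

\begin{claim}\label{span}
The four families span $\cJ_0/\m\cJ_0$.
\end{claim}

\begin{proof}
We first show that $g_n$ and $g_{n-1}$ lie in $\m\cJ_0$. Since
$\alpha\ne(\frac12,\ldots,\frac12)$, we can choose $i\ne j$ with
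$\alpha_i+\alpha_j\ne1$. Modulo $\m\cJ_0$ we have
$$g_n\equiv g(t_i)=-\chi(t_i)\psi(t_i)\equiv0,\qquad
g_{n-1}\equiv g'(t_i)\equiv P_{[n]}'(t_i)=(t_i-t_j)P_{\{i,j\}^c}(t_i).$$
So it suffices to show that $P_{\{i,j\}^c}(t_i)$ vanishes in $H^*(X)$.
Over this ring we may write $\chi=(u-t_i)\chi_1$ and
$\psi=(u-t_j)\psi_1$. Then $\chi_1\psi_1=P_{\{i,j\}^c}$, and
$(t_i-t_j)\psi_1(t_i)=\psi(t_i)=0$. Hence
$$P_{\{i,j\}^c}(t_i)=\chi_1(t_i)\psi_1(t_i)=\chi_1(t_j)\psi_1(t_i)
=\pm[\Gr_{\{i,j\},1}],$$
and this is zero by \eqref{sum}.

It remains to show that families 1, 2 and 4 span
$\ker\kappa_0/\m\ker\kappa_0$. The ring $H^*_A(\Gr)$ surjects onto the
equivariant cohomology of a boundary wall. The boundary terms of
\eqref{sum} are therefore the principal ideals generated by the classes
$\chi(t_i)$ and $\psi(t_i)$.

Let $(S,k)$ be long and interior, and choose $i\in S$ and $j\in S^c$. On
$\Gr_{S,k}$, the Euler classes of
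$$\Hom(L_i,V'),\quad\Hom(E',L_i),\quad\Hom(L_j,V''),\quad\Hom(E'',L_j)$$
are the classes of smooth subvarieties, each contained in a boundary wall.
Thus $\iota_*$ carries the ideal that they generate into the sum of the
boundary terms. Let $D_{S,k}$ be the quotient of $H^*_A(\Gr_{S,k})$ by
these four classes and by $\m$. This ring is generated by the Chern
classes of $V',E',V'',E''$, subject to the vanishing of the four top Chern
classes and the relations
$$c(V')c(E')=c(V'')c(E'')=c(V')c(V'')=1.$$
Equivalently, $c(V')=c(E'')$ has no terms of degree $\ge a$, and its
inverse $c(E')=c(V'')$ has no terms of degree $\ge b$. Hence $D_{S,k}$ is
the cohomology ring of the Grassmannian of $(a-1)$-planes in
$\C^{a+b-2}$, and
\begin{equation}\label{basis}
\{s_\nu(V')\mid\nu\in\Pi(S,k)\}\ \text{ is a $\Z$-basis of }D_{S,k}.
\end{equation}
The claim now follows from Claim \ref{push}.
\end{proof}

\begin{claim}\label{indep}
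The four families are linearly independent in $\cJ_0/\m\cJ_0$.
\end{claim}

\begin{proof}
For each wall $W=T^*\Gr_{S,k}$ that occurs in \eqref{sum}, put
$$\Gamma_W=\Gamma(k,S)\times\Gamma(r-k,S^c)\subseteq\Gr_{S,k}.$$
By Lemma \ref{gamma}(1), $\Gamma_W$ meets no other wall. Write a class
$\gamma\in\ker\kappa_0$ as $\sum_W\iota_*\gamma_W$. Its restriction to
$$H^*_{A_W}(\Gamma_W)=H^*(\Gamma_W)[z]$$
is $e(N_{S,k})\cdot\gamma_W|_{\Gamma_W}$. The weights of $A_W$ on
$N_{S,k}$ are $\pm z$, so this Euler class is not a zero-divisor. Thus
$\gamma_W|_{\Gamma_W}$ depends only on $\gamma$. Setting $z=0$, we obtain
a $\cP_0$-linear map
$$\partial_W:\cJ_0\to\ker\kappa_0\to H^*(\Gamma_W)/(c_1,\ldots,c_r),$$
which kills $\m\cJ_0$ and all of the $g_j$.

If $W$ is a boundary wall, the target of $\partial_W$ is $\Z$. If $W$ is
interior, the target is $D_{S,k}$, by Lemma \ref{gamma}(2). By Claim
\ref{push} and \eqref{basis}, $\partial_W$ sends the listed relations
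attached to $W$ to a basis of its target, and it kills those attached to
other walls. So a linear dependence can involve only the third family.

Now set all $t_i=0$, and let $\mathfrak b$ be the kernel of the map
$\Z[c_1,\ldots,c_r]\to H^*(\Gamma(r,[n]))$. The variety $\Gamma(r,[n])$
meets no wall, so $\cJ_0$ maps into $\mathfrak b$. By Lemma
\ref{gamma}(2), $\mathfrak b$ is generated by $\chi(0)$, $\psi(0)$ and the
$g_j$. Since now $g=u^n-\chi\psi$, the elements $g_{n-1}$ and $g_n$ lie in
$(\chi(0),\psi(0))$. This leaves the $r$ generators
$$\chi(0),\ \psi(0),\ g_{n-r+1},\ \ldots,\ g_{n-2}.$$
The ideal $\mathfrak b\otimes\Q$ has height $r$, so it cannot be generated
by fewer than $r$ elements. These generators are therefore independent in
$\mathfrak b/\m\mathfrak b$, and the third family is independent in
$\cJ_0/\m\cJ_0$.
\end{proof}

Claims \ref{hold}, \ref{span} and \ref{indep} prove Theorem \ref{main}.
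\end{proof}

\begin{remark}\label{all}
For every $\alpha$, without exception, $\hso(X;\Z)$ is the quotient of
$\cP$ by $g_{n-r+1},\ldots,g_n$ and the classes $\rho_{S,k,\nu}$, where
$(S,k)$ is any long pair and $\nu$ has at most $k$ parts, each at most
$r-k$. Indeed, the corresponding classes $s_\nu(V')$ generate
$H^*_A(\Gr_{S,k})$ as a $\cP_0$-module. Equation \eqref{sum} and the
assertions about $\rho_{S,k,\nu}$ in Claims \ref{hold} and \ref{push} did
not use the hypothesis on $\alpha$.
\end{remark}

\begin{example}
Let $r=2$ and let $\alpha$ be generic. The first family becomes the
quadratic relations of \cite[3.2]{HP2} after inverting $2$, since
$4\chi(t_i)=(2t_i-c_1)^2-(c_1^2-4c_2)$. The third family is empty. The
second and fourth together consist of $2^{n-1}-1$ relations of degree
$n-2$, one for each nonempty short subset.
\end{example}

\begin{example}
Let $\alpha$ be generic. For $r=3$ and $n=6$, there are $12$, $16$ and
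$20$ minimal relations in degrees $3$, $4$ and $5$. For $r=4$ and $n=8$,
the numbers are as follows.
$$\begin{array}{c|cccccc}
\text{degree}&4&5&6&8&9&10\\ \hline
\text{relations}&16&1&29&147&35&70
\end{array}$$
The relations of degree $9$ are the classes $\rho_{S,2,(1)}$ with $|S|=4$.
Thus one relation for each wall is no longer enough in rank four.
\end{example}

\section{The syzygies}\label{last}

We return to the setting of Section \ref{general}. Call $\cL$
{\em generic} if every wall is active. By \eqref{lattice}, no flat of
positive rank then contains a semistable point, so $A$ acts on $Y^{ss}$
with finite stabilizers. Any linearization becomes generic after taking a
power and twisting by a suitable character.

For a flat $Z$ of rank $j$, consider the chains of flats
$$Z=Z_j\subset Z_{j-1}\subset\cdots\subset Z_0=Y,\qquad\rk Z_i=i.$$
Let $O_Z$ be the group of integer combinations of such chains that are
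killed, for each $0<i<j$, by the operation of deleting $Z_i$. By
\eqref{lattice} the interval $[Z,Y]$ is a geometric lattice. When $j>0$,
Folkman's theorem \cite{Fo} says that the reduced homology of the open
interval $(Z,Y)$ is concentrated in the top degree, where it equals $O_Z$.
In all cases $O_Z$ is free of rank $(-1)^jm(Z)$, where $m(Z)$ is the value
of the M\"obius function on $[Z,Y]$. Put
$$C_j=\bigoplus_{\rk Z=j}O_Z\otimes I_Z,$$
so that $C_0=H^*_A(Y)$. Define $C_j\to C_{j-1}$ by deleting $Z_j$ from
each chain and applying the inclusion $I_{Z_j}\subseteq I_{Z_{j-1}}$. The
map $s_Z$ is injective by \eqref{restrict} and Lemma \ref{euler}, so $I_Z$
is a shifted copy of $H^*_A(Z)$.

\begin{theorem}\label{resolution}
Let $\cL$ be generic and let $\ell=\dim A$. Then
$$0\to C_\ell\to\cdots\to C_1\to C_0\xrightarrow{\ \kappa_0\ }H^*(X)\to0$$
is an exact sequence of $H^*_A(Y)$-modules, and a free resolution of
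$H^*(X)$ over $H^*_A(pt)$. It lifts to a free resolution of $\hso(X)$
over $H^*_\T(pt)$ with generators in the same degrees.
\end{theorem}

\begin{remark}
Since $H^*(X;\Q)$ is finite dimensional and nonzero, no free resolution is
shorter, though this one need not be minimal. Writing
$\mathsf P_Z(q)=\sum b_{2i}(Z)q^i$, the theorem gives
$$\mathsf P_X(q)=(1-q)^{-\ell}\sum_Zm(Z)\,q^{\frac12\codim_\C Z}\,
\mathsf P_Z(q).$$
For other formulas in the hyperpolygon case, see \cite{FR,GLR}. The proof
splits $H^*_A(Y)$ into one summand for each flat. This splitting is an
abelian counterpart of the cohomological integrality theorems of
\cite{He,BD}, and we prove it directly so that it holds over $\Z$ in the
integral case.
\end{remark}

For each flat $W$, choose a generic linearization for the action of
$A/A_W$ on $W$. Let $W^s$ be its semistable locus, and let
$\phi_W:H^*_A(Y)\to H^*_A(W^s)$ be the restriction map.

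\begin{lemma}\label{separate}
The kernel of $\phi_W$ on $I_W$ is $\sum_{Z\subsetneq W}I_Z$, and the
quotient of $I_W$ by this kernel is free over $\Bbbk$. If a flat $Z$ does
not contain $W$, then $\phi_W(I_Z)=0$.
\end{lemma}

\begin{proof}
We have $\phi_W(s_W\gamma)=\epsilon_W\cdot\gamma|_{W^s}$, and
$\epsilon_W$ is not a zero-divisor by Lemma \ref{euler}. Apply Theorem
\ref{walls} and \eqref{k0} to the action of $A/A_W$ on $W$, and tensor
with $H^*_{A_W}(pt)$. We find that $H^*_A(W^s)$ is free over $\Bbbk$, and
is the quotient of $H^*_A(W)$ by the images of the maps $s_Z^W$ for
$Z\subsetneq W$. The first statement now follows from \eqref{trans}.

Suppose that $Z$ does not contain $W$. If $A_Z\subseteq A_W$, then $W$
lies in another component of the fixed set of $A_Z$, and (S2) applies.
Otherwise, choose a general cocharacter $\lambda$ of $A_Z$, not in $A_W$,
and put $f=\langle\mu,\lambda\rangle$. This function is locally constant
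on $Y^\lambda$ and has positive degree, so it vanishes there. Being
invariant, it vanishes on every attracting set for $\lambda$. By (S1), a
class $\gamma\in I_Z$ is supported on $f^{-1}(0)$.

Let $D=W^s\cap f^{-1}(0)$. The vector field of $\lambda$ has no zeros on
$W^s$, so $D$ is a smooth hypersurface, and $df$ trivializes its normal
bundle $A$-equivariantly. The class $\phi_W(\gamma)$ lies in the image of
the Gysin map from $D$, so its restriction to $D$ is zero. But restriction
to $D$ is an isomorphism, by Lemma \ref{contract} applied to $W$.
\end{proof}

\begin{proof}[Proof of \ref{resolution}]
By Lemma \ref{separate}, we can choose a graded $\Bbbk$-module complement
$B_W$ to $\sum_{Z\subsetneq W}I_Z$ in $I_W$. By induction,
$I_W=\sum_{Z\subseteq W}B_Z$. The sum of all of the $B_Z$ is direct.
Indeed, if $\sum b_Z=0$ and $W$ is maximal among the flats with
$b_W\ne0$, then applying $\phi_W$ gives $\phi_W(b_W)=0$, contrary to the
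lemma. As a complex of $\Bbbk$-modules, we therefore have
$$C_\bullet=\bigoplus_FB_F\otimes K_F,\qquad
K_F=\bigoplus_{Z\supseteq F}O_Z,$$
where $F$ runs over the flats and $O_Z$ is placed in degree $\rk Z$.

Suppose that $F\ne Y$. The poset $[F,Y)$ has a least element, so its
augmented chain complex is exact. Grade this complex by the number of
members of a chain, and filter it by the rank of the smallest member,
giving the empty chain rank zero. By Folkman's theorem, the $j^{\rm th}$
graded piece has homology only in degree $j$, where it is the sum of the
groups $O_Z$ with $Z\supseteq F$ of rank $j$. The induced differential
deletes the smallest member. The spectral sequence thus reduces to $K_F$,
so $K_F$ is exact.

It follows that $C_\bullet$ has homology only in degree zero, and
\eqref{k0} identifies that homology with $H^*(X)$. For the last statement,
lift a homogeneous basis of $C_0$ to elements of $\hso(X)$. These generate
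$\hso(X)$ over $H^*_\T(pt)$. Since $x$ is not a zero-divisor in $\hso(X)$,
their module of relations reduces modulo $x$ to $\ker\kappa_0$. The class
$x$ is again not a zero-divisor on this module, so we may repeat the
argument.
\end{proof}

\begin{corollary}\label{needed}
Let $\cL$ be generic. The ideal $\ker\kappa$ needs at least as many
generators as there are walls. If $H^*(Y)\to H^*(W)$ is surjective for
every wall $W$, then the classes $\Stab_W(1)$ form a minimal generating
set.
\end{corollary}

\begin{proof}
Send $\gamma\in\ker\kappa_0$ to the degree zero parts of the classes
$\phi_W(\gamma)/\epsilon_W$, one for each wall. By Lemma \ref{separate}
this map is well defined and takes the classes $s_W(1)$ to a basis. It
kills $H^{>0}_A(Y)\cdot\ker\kappa_0$, which gives the lower bound. Under
the surjectivity hypothesis each $I_W$ is generated by $s_W(1)$, and we
conclude by \eqref{k0} and the equality
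$\ker\kappa/x\ker\kappa=\ker\kappa_0$.
\end{proof}

\begin{example}
If $Y=T^*\C^n$, then $X$ is a hypertoric variety, and the classes
$\Stab_W(1)$ are the products of linear forms found in \cite{HP1}.
\end{example}

\begin{example}
Let $Y=T^*(G/B)$, where $G$ is a semisimple adjoint group of any type, and
let $A$ be a maximal torus. Then $X$ is the hyperk\"ahler analogue of a
weight variety of \cite{GM}. A wall is the cotangent bundle of the flag
variety of a maximal Levi subgroup, so Corollary \ref{needed} applies over
$\Q$. Let $\mathsf W$ be the Weyl group, and let $\mathsf W_i$ be the
stabilizer of the $i^{\rm th}$ fundamental coweight. This coweight has
$|\mathsf W/\mathsf W_i|$ conjugates, each of which fixes
$|\mathsf W/\mathsf W_i|$ walls, and every wall is counted twice in this
way. For generic $\cL$, the minimal number of relations for $\hso(X;\Q)$
as a quotient of $H^*_\T(G/B;\Q)$ is therefore
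$\frac12\sum_i|\mathsf W/\mathsf W_i|^2$.
\end{example}

\end{document}
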